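\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Anonymous Prices and Reserves beyond Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much revenue a seller loses by treating buyers anonymously when their values are quasi-regular. With one item and heterogeneous buyers, an anonymous price is a $C^*\approx2.62$ approximation to the optimal mechanism. This ratio is tight, and it is the same as under regularity. With $k$ units and identically distributed buyers, we find the tight ratio of an anonymous reserve for every $k$. It is about $1.466$ for one unit and tends to $2$. These results prove two conjectures of Feng and Jin. The first proof bounds an arbitrary market by a fixed large market, and it is also a short proof of the known theorem for regular buyers.
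\end{abstract}

{\small
\noindent\textbf{Keywords---} anonymous pricing, anonymous reserve, quasi-regularity, large markets, approximation

\noindent\textbf{JEL---} D44, D47, D82}

\section{Introduction}

A seller with one item can do well without telling her buyers apart. If values are independent and regular, one price posted to everybody earns at least a $1/C^*$ fraction of the optimal revenue, where $C^*\approx2.62$, and this constant is tight \citep{JLQTX19,JLTX20}. If the buyers are also identically distributed, a second-price auction with one reserve is exactly optimal \citep{M81}.

Both statements assume regularity, which is easily lost. Suppose a buyer has two independent uses for the item and values it at the better one. Her value can be irregular even when the value of each use is regular. The same is true of an intermediary who bids for the best of several clients. The assumption cannot simply be dropped, because with $n$ arbitrary buyers an anonymous price can lose a factor of $n$ \citep{AHNPY19}.

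\citet{FJ25} study a weaker condition, quasi-regularity, which is preserved under taking maxima of independent values and so covers these examples. For heterogeneous quasi-regular buyers, they show that the fraction guaranteed by an anonymous price lies between $0.2770$ and $1/C^*\approx0.3817$. For identically distributed ones, they place the fraction guaranteed by an anonymous reserve between $1/2$ and $0.6822$. They conjecture that the upper end is the truth in both cases.

In this paper, we prove both conjectures. Our starting point is an idea that \citet{JL26} use in large markets: replace each agent by a group of small triangular agents, whose order statistics are those of a Poisson process. The conjectures concern markets where one agent may account for much of the revenue. There the replacement distorts demand, as the following example shows.

\begin{example}\label{ex:split}
One agent accepts each price $x$ with probability $1/(x+1)$, so the optimal revenue is $1$. Split her into $N$ agents who each accept with probability $1/(Nx+1)$. The optimal revenue is still $1$. However, as $N\to\infty$, the probability of a sale at price $1$ rises from $1/2$ to $1-1/e$.
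\end{example}

Splitting a large agent can therefore help anonymous pricing and hide the worst case. Indeed, the tight ratio in large markets is only about $2.4762$ \citep{JL26}. We avoid this problem by using the small agents only to bound the optimal revenue. The revenue of anonymous prices is always measured in the original market.

\subsection{Results and Techniques}

The agents have unit demand and independent quasi-regular values. Their number is arbitrary, and none of them needs to be small. Let $G_k$ be a sum of $k$ independent exponential variables of mean one.

\medskip
\noindent\textbf{Main Theorem.} \emph{With one item and heterogeneous agents, the tight approximation ratio of anonymous pricing is $C^*\approx2.62$. With $k$ units and identically distributed agents, the tight approximation ratio of an anonymous reserve is}
\[
\rho_k=\sup_{r\ge0}\frac{r+k}{\E[\max\{r,G_k\}]}.
\]
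\emph{In particular, $1/\rho_1\approx0.6822$ and $\rho_k=2-\Theta(1/\sqrt k)$.}
\medskip

For anonymous pricing we also obtain the exact worst case under any cap on the revenue of a single agent. As the cap shrinks, the answer moves from $C^*$ to the large market ratio $2.4762$.

\medskip\noindent\textbf{Reduction to a large market.}
Normalize the revenue of anonymous pricing to one. We fix a reference market that consists of a continuum of small agents and one unit of cash. The cash stands for revenue raised at arbitrarily high prices. Each real agent is assigned some of the cash and a group of small agents, and different agents get disjoint groups. We show that, whatever the seller's outside option above one, she earns essentially as much from this share as from the agent (Proposition~\ref{prop:embed}). Quasi-regularity lets the groups grow as the price falls, so one group covers all the prices the agent could be offered. We can then exchange the agents for their shares one at a time.

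\medskip\noindent\textbf{Order statistics on ironed intervals.}
With identically distributed agents, the monopoly reserve loses revenue only when the competing bid falls in an ironed interval. Quasi-regularity bounds the revenue curve on such an interval by its values at the two ends. The position of the competing bid within the interval is an order statistic of uniform variables. We show that its Poisson limit is the worst case (Proposition~\ref{prop:order}).

\subsection{Related Work}

The comparison of anonymous mechanisms with the optimal auction for heterogeneous agents goes back to \citet{HR09}. For regular agents, \citet{AHNPY19} prove a ratio of $e$ for anonymous pricing. Their benchmark is the ex ante relaxation, against which $e$ is tight, so that approach cannot reach $C^*$. \citet{JLTX20} show that $C^*$ is the tight ratio against sequential posted pricing, and \citet{JLQTX19} extend it to the optimal auction through a sequence of transformations of regular distributions.

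Several of our ingredients come from the last two papers. They are the extremal instance, the concentration of one unit of revenue at infinite prices, and the logarithmic budget for exchanging a triangular agent for a continuum. Our Lemma~\ref{lem:group} is a version of that exchange. The decomposition of a quasi-regular agent into small agents is the idea of \citet{JL26}. What we add is the simultaneous division of the extremal instance among agents whose distributions are left unchanged.

Quasi-regularity first appeared as the inscribed triangle property of \citet{HR14}. \citet{FJ25} develop it systematically and show that $C^*$ remains the ratio against sequential posted pricing. Combining this with the prophet inequality of \citet{BC23} gives their ratio of about $3.61$ against the optimal auction. The recent tight prophet inequality of \citet{PT26} lowers that product to about $3.52$. For identically distributed agents with arbitrary distributions, an anonymous reserve is a $2$-approximation for one item \citep{CHMS10}. Other extensions of anonymous pricing treat multiple units \citep{JJLZ22} and value maximizers \citep{JS26}.

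\citet{FJ25} also conjecture that, for heterogeneous agents, regular and quasi-regular distributions give the same ratio in two further mechanisms. These are the anonymous reserve and the second-price auction with one duplicated bidder \citep{FLR19}. We improve their guarantees for both (Corollary~\ref{cor:more}), but we do not settle those two conjectures.

\section{Model}

A seller has $k$ identical units and faces $n$ unit-demand agents with quasi-linear utilities. The value $v_i\ge0$ of agent $i$ is drawn independently from a known distribution $F_i$. We write $q_i(p)=\Pr[v_i\ge p]$ and call $\sup_p p\,q_i(p)$ the agent's \emph{monopoly revenue}.

\paragraph{Mechanisms}
Let $\OPT(F)$ be the supremum of the expected revenue over Bayesian incentive compatible and interim individually rational mechanisms. We compare it with two families.
\begin{itemize}
\item \textbf{Anonymous Pricing.} For $k=1$, the seller posts one price. Her best revenue is
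\[
\AP(F)=\sup_{p>0}\ p\Big(1-\prod_i(1-q_i(p))\Big).
\]
\item \textbf{Anonymous Reserve.} Among the agents who bid at least a reserve $p$, the $k$ highest win. Each pays the larger of $p$ and the $(k+1)$-st highest bid. We write $\AR(F)$ for the supremum of the revenue over $p$.
\end{itemize}

\paragraph{Revenue Curves}
For $q\in(0,1]$, let $v_i(q)=\sup\{p:q_i(p)\ge q\}$. Then $v_i(q)\ge p$ if and only if $q\le q_i(p)$. We generate values as $v_i(U_i)$ from independent uniform quantiles $U_i$. The revenue curve is $R_i(q)=q\,v_i(q)$, with $R_i(0)=0$. Its concave envelope is $\bar R_i$, and the ironed virtual value is $\phi_i=\bar R_i'(U_i)$.

\begin{lemma}[\citealp{M81,BR89}]\label{lem:myerson}
If values are bounded, $\OPT(F)$ is the expected sum of the $\min\{k,n\}$ largest numbers among $\phi_1^+,\dots,\phi_n^+$.
\end{lemma}

For bounded values and any $y\ge0$, concavity of $\bar R_i$ gives
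\begin{equation}\label{eq:conjugate}
\E[(\phi_i-y)^+]=\sup_q\,(\bar R_i(q)-yq)=\sup_q\,(R_i(q)-yq)\le\sup_p\,(p-y)^+q_i(p).
\end{equation}

\begin{definition}[Quasi-regularity]
The distribution $F_i$ is \emph{regular} if $R_i$ is concave. It is \emph{quasi-regular} if
\[
A_i(p)=\frac{p\,q_i(p)}{1-q_i(p)}\in[0,\infty]
\]
is non-increasing in $p>0$.
\end{definition}

When there is a density, $-A_i(p)$ is the expected virtual value conditional on $v_i\le p$. Regular distributions are quasi-regular \citep{FJ25}. Whenever $A_i(p)$ is finite, we have $q_i(p)=A_i(p)/(p+A_i(p))$.

\begin{definition}[Triangular Distributions]
An agent with distribution $\Tri(v,a)$ accepts a price $p\le v$ with probability $a/(p+a)$ and rejects all higher prices.
\end{definition}

This distribution is regular and has monopoly revenue at most $a$. Its virtual value is $v$ with probability $a/(v+a)$ and is negative otherwise.

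Let $F^H$ be the instance with values $\min\{v_i,H\}$. Truncation preserves quasi-regularity, and it does not increase $\AP$, $\AR$, or any monopoly revenue. By the next lemma, proved in Appendix~\ref{apx:proofs}, it suffices to prove our upper bounds for bounded values.

\begin{lemma}\label{lem:truncate}
$\OPT(F)\le\sup_H\OPT(F^H)$.
\end{lemma}

\paragraph{The Reference Market}
Fix $\theta\in(0,1]$. Let $r^*$ be the vector with $\lfloor1/\theta\rfloor$ entries equal to $\theta$ and one entry equal to $1-\theta\lfloor1/\theta\rfloor$. For $x>1$, define
\begin{equation}\label{eq:S}
S(x)=x\ln\frac{x}{x-1}-x\sum_j\ln\Big(1+\frac{r_j^*}{x}\Big).
\end{equation}
This function decreases continuously from $\infty$ to $0$ (Lemma~\ref{lem:slope}). Let $\mu$ be the atomless measure on $(1,\infty)$ with $\mu([x,\infty))=S(x)$. It describes a continuum of small triangular agents, where $\mu(B)$ is the total monopoly revenue of those whose highest value is in $B$.

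Their positive virtual values form a Poisson process $\Pi$ with intensity $\mu(\mathrm dx)/x$, which we take to be independent of the real agents. For a Borel set $B\subseteq(1,\infty)$, let
\[
W(B)=\sup\big(\{1\}\cup(\Pi\cap B)\big).
\]
Disjoint sets give independent variables. Finally, let
\begin{equation}\label{eq:C}
Q(x)=\int_x^\infty\frac{\mu(\mathrm ds)}{s},\qquad
C(\theta)=1+\E[W((1,\infty))]=2+\int_1^\infty\big(1-e^{-Q(x)}\big)\dd x.
\end{equation}
For $\theta=1$ we have $S(x)=x\ln\frac{x^2}{x^2-1}$, and $C(1)$ is the constant $C^*\approx2.62$ of \citet{JLTX20}.

\section{Approximation of Anonymous Pricing}

Throughout this section there is one item. We state the result with a cap $\theta$ on the revenue of each agent.

\begin{theorem}\label{thm:price}
Let $\theta\in(0,1]$. Consider quasi-regular instances with $\AP(F)\le1$ in which every monopoly revenue is at most $\theta$. The supremum of $\OPT(F)$ over these instances is $C(\theta)$. In particular, over all quasi-regular instances,
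\[
\sup_F\frac{\OPT(F)}{\AP(F)}=C^*\approx2.62.
\]
\end{theorem}

The last statement is the case $\theta=1$ after rescaling, because no monopoly revenue exceeds $\AP(F)$. At the other end, as $\theta\to0$, the function $S$ tends to $x\ln\frac{x}{x-1}-1$ and \eqref{eq:C} becomes the integral that \citet{JL26} evaluate as $2.4762$.

The theorem also raises two other guarantees of \citet{FJ25} from $0.2770$ to $1/C^*\approx0.3817$. The proof is in Appendix~\ref{apx:proofs}.

\begin{corollary}\label{cor:more}
For heterogeneous quasi-regular agents, $\AR(F)\ge\OPT(F)/C^*$. Moreover, there is an agent $i$ such that the second-price auction with one extra bidder drawn from $F_i$ earns at least $\OPT(F)/C^*$.
\end{corollary}

Section~\ref{sec:groups} measures the worth of a group of small agents. Section~\ref{sec:embed} divides the reference market among the real agents, and Section~\ref{sec:upper} derives the upper bound. The matching instances are in Appendix~\ref{apx:lower}.

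\subsection{Groups of Small Agents}\label{sec:groups}

We first show that $\mu$ is spread out, so a group of large measure must contain high values.

\begin{lemma}\label{lem:slope}
The function $S$ is continuous and strictly decreasing, with $S(1+)=\infty$ and $S(\infty)=0$. For $1<p\le x$,
\[
S(p)-S(x)\le\ln\frac{1-1/x}{1-1/p}.
\]
\end{lemma}

\begin{proof}
For $z\in(0,1)$, we can write
\[
S(1/z)=\int_0^1\frac{\mathrm da}{1-az}-\sum_j\int_0^{r_j^*}\frac{\mathrm da}{1+az}.
\]
Both limits follow, since $\sum_jr_j^*=1$. Differentiating gives
\[
\frac{\mathrm d}{\mathrm dz}S(1/z)=\int_0^1\frac{a\dd a}{(1-az)^2}+\sum_j\int_0^{r_j^*}\frac{a\dd a}{(1+az)^2}>0.
\]
The function $a/(1+az)^2$ is increasing in $a\in[0,1]$, so the sum over $j$ is at most its integral over $[0,1]$. The derivative is therefore at most
\[
\int_0^1\Big(\frac{a}{(1-az)^2}+\frac{a}{(1+az)^2}\Big)\dd a
=\sum_{\ell\ge0}\frac{2\ell+1}{\ell+1}z^{2\ell}
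\le1+\sum_{\ell\ge1}\big(z^{2\ell-1}+z^{2\ell}\big)=\frac1{1-z}.
\]
Integrating from $1/x$ to $1/p$ proves the inequality.
\end{proof}

The next lemma says that any group above $p$ with measure $\ln(1+a)$ is worth at least an agent $\Tri(p,a)$, provided the seller has an outside option $y\ge1$.

\begin{lemma}\label{lem:group}
Let $p>1$ and $a\ge0$, and let $B\subseteq[p,\infty)$ satisfy $\mu(B)=\ln(1+a)$. For every $y\in[1,p]$,
\[
\E[(W(B)-y)^+]\ge(p-y)\frac{a}{p+a}.
\]
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so let $a>0$. Since $W(B)\in\{1\}\cup[p,\infty)$, both sides are affine in $y\in[1,p]$. The inequality is clear at $y=p$. It remains to treat $y=1$, where it reads
\begin{equation}\label{eq:goal}
\E[W(B)]\ge\frac{p(1+a)}{p+a}.
\end{equation}

Let $L=\ln(1+a)$ and $z=1/p$. For $t\in(0,L)$, let $x(t)$ be the smallest $x$ with $\mu(B\cap[p,x])=t$. Then $t\le S(p)-S(x(t))$, and Lemma~\ref{lem:slope} gives
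\begin{equation}\label{eq:spread}
\frac1{x(t)}\le1-(1-z)e^t.
\end{equation}
The increasing map $x(\cdot)$ carries Lebesgue measure on $(0,L)$ to the restriction of $\mu$ to $B$. Hence $\Pi\cap B$ is distributed as the image under $x(\cdot)$ of a Poisson process with rate $1/x(t)$. Let $w(t)$ be the expected maximum of $1$ and the images of the points in $(0,t)$. Conditioning on the last such point gives
\[
w(t)=\exp\Big(-\int_0^t\frac{\mathrm du}{x(u)}\Big)+\int_0^t\exp\Big(-\int_s^t\frac{\mathrm du}{x(u)}\Big)\dd s.
\]
Thus $w$ is absolutely continuous, $w(0)=1$, $w(L)=\E[W(B)]$, and $w'=1-w/x$ almost everywhere.

Now let $g(t)=z+(1-z)e^{-t}$ and $\underline w=1/g$. Using $g\ge e^{-t}$, then $2-e^{-t}\le e^t$, and then \eqref{eq:spread}, we obtain
\[
g-\frac{(1-z)e^{-t}}{g}\ \ge\ g-(1-z)\ =\ 1-(1-z)(2-e^{-t})\ \ge\ 1-(1-z)e^t\ \ge\ \frac1x.
\]
Since $\underline w'=(1-z)e^{-t}/g^2$, dividing by $g$ shows that $\underline w'\le1-\underline w/x$. It follows that $(w-\underline w)\exp(\int_0^t\mathrm du/x(u))$ is non-decreasing. It vanishes at $t=0$, so $w(L)\ge\underline w(L)=p(1+a)/(p+a)$. This is \eqref{eq:goal}.
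\end{proof}

\subsection{Reduction to the Reference Market}\label{sec:embed}

We now assign to each agent $i$ an amount of cash $r_i$ and a group $B_i$.

\begin{proposition}\label{prop:embed}
Let $F$ satisfy the assumptions of Theorem~\ref{thm:price}, and fix prices $p_1>\dots>p_J>1$. There are numbers $r_i\ge0$ with $\sum_ir_i\le1$ and disjoint Borel sets $B_i\subseteq(1,\infty)$ such that, for all $i$, all $j$ and all $y\ge1$,
\begin{equation}\label{eq:dominate}
(p_j-y)^+q_i(p_j)\le r_i+\E[(W(B_i)-y)^+].
\end{equation}
\end{proposition}

\begin{proof}
For $p>1$, the assumption $\AP(F)\le1$ says that $\prod_i(1-q_i(p))\ge1-1/p$. Hence every $A_i(p)$ is finite, and
\begin{equation}\label{eq:constraint}
\prod_i\Big(1+\frac{A_i(p)}p\Big)\le\frac p{p-1},
\qquad\text{which implies}\qquad
\sum_iA_i(p)\le1+\frac1{p-1}.
\end{equation}

\paragraph{Dividing the cash.}
Let $c_{i,j}=\min\{A_i(p_j),\theta\}$ and $c_{i,0}=0$. By quasi-regularity, $c_{i,j}$ is non-decreasing in $j$. We also have
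\begin{equation}\label{eq:cash}
p_j\,q_i(p_j)\le c_{i,j},
\end{equation}
because $p\,q_i(p)\le A_i(p)$ and monopoly revenues are at most $\theta$. If $\sum_ic_{i,J}\le1$, we take $r_i=c_{i,J}$ and $B_i=\emptyset$, and we are done.

Otherwise, let $j_0$ be the first index with $\sum_ic_{i,j_0}>1$. Choose $r_i\in[c_{i,j_0-1},c_{i,j_0}]$ with $\sum_ir_i=1$. By \eqref{eq:cash}, the cash alone gives \eqref{eq:dominate} for $j<j_0$. For $j\ge j_0$, every difference $A_i(p_j)-r_i$ is non-negative, so \eqref{eq:constraint} implies
\begin{equation}\label{eq:residual}
0\le A_i(p_j)-r_i\le\frac1{p_j-1}.
\end{equation}

\paragraph{Dividing the small agents.}
For $j\ge j_0$, define the demand of agent $i$ by
\[
d_{i,j}=\ln\frac{1+A_i(p_j)}{1+r_i},
\]
and set $d_{i,j_0-1}=0$. Quasi-regularity makes $d_{i,j}$ non-decreasing in $j$. We claim that
\begin{equation}\label{eq:supply}
\sum_id_{i,j}\le S(p_j)\qquad\text{for all }j\ge j_0.
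\end{equation}
Write $p=p_j$. Since $p>1$,
\[
d_{i,j}=\int_{r_i}^{A_i(p)}\frac{\mathrm da}{1+a}
\le\int_{r_i}^{A_i(p)}\frac{\mathrm da}{1+a/p}
=p\ln\Big(1+\frac{A_i(p)}p\Big)-p\ln\Big(1+\frac{r_i}p\Big).
\]
By \eqref{eq:constraint}, the first terms sum to at most $p\ln\frac p{p-1}$. The vector $r$ has entries in $[0,\theta]$ and sum one, so it is majorized by $r^*$ after padding with zeros. By concavity, $\sum_i\ln(1+r_i/p)\ge\sum_\ell\ln(1+r_\ell^*/p)$. Together with \eqref{eq:S}, this proves \eqref{eq:supply}.

We build the groups in rounds $j=j_0,\dots,J$. In round $j$, each agent $i$ receives an unassigned subset of $[p_j,\infty)$ of measure $d_{i,j}-d_{i,j-1}$. This is possible because $\mu$ is atomless and, by \eqref{eq:supply}, the unassigned part of $[p_j,\infty)$ at the start of the round has measure
\[
S(p_j)-\sum_id_{i,j-1}\ge\sum_i(d_{i,j}-d_{i,j-1}).
\]
Let $B_{i,j}$ be everything agent $i$ holds after round $j$, and let $B_i=B_{i,J}$. Then $B_{i,j}\subseteq B_i\cap[p_j,\infty)$ and $\mu(B_{i,j})=d_{i,j}$.

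\paragraph{Comparing an agent with her share.}
Fix $i$ and $j\ge j_0$. Write $p=p_j$, $A=A_i(p)$ and $a=(A-r_i)/(1+r_i)$. Then
\[
d_{i,j}=\ln(1+a),\qquad A-a=r_i(1+a),\qquad 1+a\le\frac p{p-1},
\]
where the last inequality follows from \eqref{eq:residual}. There is nothing to prove for $y>p$. For $y\in[1,p]$,
\[
(p-y)\Big(\frac A{p+A}-\frac a{p+a}\Big)
=\frac{(p-y)\,p\,(A-a)}{(p+A)(p+a)}
\le\frac{p-1}p\,r_i(1+a)\le r_i.
\]
Since $q_i(p)=A/(p+A)$, Lemma~\ref{lem:group} applied to $B_{i,j}$ yields
\[
(p-y)\,q_i(p)\le r_i+(p-y)\frac a{p+a}\le r_i+\E[(W(B_{i,j})-y)^+].
\]
Finally, $W(B_{i,j})\le W(B_i)$, which gives \eqref{eq:dominate}.
\end{proof}

\subsection{Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:price}]
By Lemma~\ref{lem:truncate}, we may assume that all values are at most some $H$. Fix $\eta>0$, and apply Proposition~\ref{prop:embed} to the prices $1+\eta,1+2\eta,\dots$, up to the first one that exceeds $H$.

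Let $y\ge1$. A price $p<1+\eta$ has $(p-y)^+q_i(p)\le\eta$. Rounding a price in $[1+\eta,H]$ down to the grid lowers $(p-y)^+q_i(p)$ by at most $\eta$. Thus \eqref{eq:conjugate} and \eqref{eq:dominate} give
\[
\E[(\phi_i-y)^+]\le\eta+r_i+\E[(W(B_i)-y)^+]\qquad\text{for all }y\ge1.
\]
Let $Y_i=\max\{1,W(B_1),\dots,W(B_{i-1}),\phi_{i+1},\dots,\phi_n\}$. The groups are disjoint, so $Y_i$ is independent of both $\phi_i$ and $W(B_i)$. Conditioning on $Y_i$, we get
\[
\E[\max\{Y_i,\phi_i\}]\le\eta+r_i+\E[\max\{Y_i,W(B_i)\}].
\]
For $i<n$ we have $\max\{Y_i,W(B_i)\}=\max\{Y_{i+1},\phi_{i+1}\}$, so these inequalities telescope. By Lemma~\ref{lem:myerson},
\[
\OPT(F)\le\E[\max\{1,\phi_1,\dots,\phi_n\}]
\le n\eta+\sum_ir_i+\E\big[\max_iW(B_i)\big]\le n\eta+C(\theta).
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Approximation of Anonymous Reserves}

In this section there are $k$ units and all agents share one distribution, so we drop the agent index.

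\begin{theorem}\label{thm:reserve}
For every $k\ge1$, over all $n$ and all identically distributed quasi-regular instances,
\[
\sup_F\frac{\OPT(F)}{\AR(F)}=\rho_k=\sup_{r\ge0}\frac{r+k}{\E[\max\{r,G_k\}]}.
\]
Moreover, $\rho_1\approx1.466$ and $\rho_k=2-\Theta(1/\sqrt k)$.
\end{theorem}

The case $k=1$ is the second conjecture of \citet{FJ25}. Under regularity the ratio is one, so here the weaker assumption has a cost. We bound this cost on each ironed interval separately.

\subsection{Reduction to Ironed Intervals}

We may assume that values are bounded and not almost surely zero. Then $R$ is upper semicontinuous, and $\bar R$ is continuous and agrees with $R$ at $0$ and $1$. The set where $R<\bar R$ is a countable union of disjoint open \emph{ironed intervals}. On each of them, $\bar R$ is affine and agrees with $R$ at both ends.

Let $p^*$ maximize $p\,q(p)$, and let $q^*=q(p^*)$. Then $v(q^*)=p^*$, and $q^*$ maximizes both $R$ and $\bar R$. In particular, $q^*$ lies in no ironed interval. Let $T$ be the $k$-th smallest of $n-1$ independent uniform quantiles, with $T=1$ if $n\le k$, and put $T^*=\min\{T,q^*\}$.

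Run the auction with reserve $p^*$ and break ties by quantile, which does not affect revenue. An agent wins when her quantile is below the threshold $T^*$ formed by her competitors, and she then pays $v(T^*)$. The same allocation maximizes the ironed virtual surplus. Hence
\begin{equation}\label{eq:symmetric}
\AR(F)\ge n\,\E[R(T^*)],\qquad\OPT(F)=n\,\E[\bar R(T^*)].
\end{equation}

\begin{lemma}\label{lem:ends}
For a quasi-regular distribution, $0\le a<b\le1$ and $t\in(0,1)$,
\[
R((1-t)a+tb)\ge\max\{(1-t)R(a),\,tR(b)\}.
\]
\end{lemma}

\begin{proof}
Let $s=(1-t)a+tb$. Since $v(\cdot)$ is non-increasing, $R(s)\ge s\,v(b)\ge tR(b)$.

For the other bound we may assume $a>0$. Since $1-s\ge(1-t)(1-a)$, it suffices to show that $R(s)/(1-s)\ge R(a)/(1-a)$. This is clear if $v(s)=v(a)$. Otherwise, take $p\in(v(s),v(a)]$. Then $q(p)<s$ and $q(v(a))\ge a$, so quasi-regularity gives
\[
\frac{R(a)}{1-a}\le A(v(a))\le A(p)\le\frac{p\,s}{1-s}.
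\]
Now let $p$ decrease to $v(s)$.
\end{proof}

\subsection{Order Statistics}

The variable $G_k$ is the $k$-th point of a Poisson process of rate one. For the bound in Lemma~\ref{lem:ends}, it is at least as unfavorable as any order statistic of rank at most $k$ in a finite market.

\begin{proposition}\label{prop:order}
Let $Z$ be the $j$-th smallest of $N$ independent uniform variables on $[0,1]$, where $1\le j\le\min\{k,N\}$. For all $\alpha,\beta\ge0$,
\[
\E[\alpha(1-Z)+\beta Z]\le\rho_k\,\E[\max\{\alpha(1-Z),\beta Z\}].
\]
\end{proposition}

\begin{proof}
Let $\ell=N+1-j$. Let $G_j$ be the sum of the first $j$ terms of $G_k$, and let $G'$ be an independent sum of $\ell$ exponentials of mean one. The ratio $G_j/(G_j+G')$ is distributed as $Z$ and is independent of $G_j+G'$. Therefore
\begin{align*}
(j+\ell)\,\E[\max\{\alpha(1-Z),\beta Z\}]
&=\E[\max\{\alpha G',\beta G_j\}]\\
&\ge\E\Big[\max\Big\{\alpha\ell,\frac{\beta j}kG_k\Big\}\Big]
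\ \ge\ \frac{\alpha\ell+\beta j}{\rho_k}.
\end{align*}
The first inequality is Jensen's inequality conditional on $G_k$, using $\E[G_j\mid G_k]=jG_k/k$. The second is the definition of $\rho_k$ with $r=\alpha\ell k/(\beta j)$, or the fact that $\rho_k\ge1$ if $\beta=0$. The claim follows because $\E[Z]=j/(j+\ell)$.
\end{proof}

\subsection{Upper Bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:reserve}]
If $T^*$ lies in no ironed interval, then $R(T^*)=\bar R(T^*)$. Otherwise $T^*=T$ lies in an ironed interval $(a,b)$ with $b\le q^*$.

Fix such an interval. Condition on the number $c$ of competing quantiles in $[0,a]$ and the number $N$ in $(a,b)$. The event $T\in(a,b)$ is exactly the event $c<k\le c+N$. Given such $c$ and $N$, the variable $Z=(T-a)/(b-a)$ is the $(k-c)$-th smallest of $N$ independent uniforms. We have $\bar R(T)=(1-Z)R(a)+ZR(b)$, while Lemma~\ref{lem:ends} gives $R(T)\ge\max\{(1-Z)R(a),ZR(b)\}$. By Proposition~\ref{prop:order},
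\[
\E[\bar R(T)\mid c,N]\le\rho_k\,\E[R(T)\mid c,N].
\]
Averaging over $c$ and $N$ and summing over the intervals gives $\E[\bar R(T^*)]\le\rho_k\E[R(T^*)]$. The bound now follows from \eqref{eq:symmetric}.
\end{proof}

\paragraph{Case $k=1$.}
Here $\E[\max\{r,G_1\}]=r+e^{-r}$. The derivative of $(r+1)/(r+e^{-r})$ has the sign of $(r+2)e^{-r}-1$. The maximizer is therefore the positive root of $e^r=r+2$, namely $r\approx1.1462$. This gives $\rho_1=(r+2)/(r+1)\approx1.466$ and $1/\rho_1\approx0.6822$.

\paragraph{Large $k$.}
Since $2\max\{r,G_k\}=r+G_k+|G_k-r|$, we have
\[
\rho_k=\frac2{1+\delta_k},\qquad\text{where}\quad\delta_k=\inf_{r\ge0}\frac{\E|G_k-r|}{r+k}.
\]
Let $D=\E|G_k-k|=2k^{k+1}e^{-k}/k!=\Theta(\sqrt k)$. Taking $r=k$ gives $\delta_k\le D/(2k)$. For any $r$, the quantity $m=\E|G_k-r|$ satisfies $m\ge|r-k|$ and $m\ge D-|r-k|$. Hence $m\ge D/2$ and $m/(r+k)\ge m/(2k+m)\ge D/(4k+D)$. Thus $\delta_k=\Theta(1/\sqrt k)$, and $\rho_k=2-\Theta(1/\sqrt k)$.

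\appendix
\section{Missing Proofs}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:truncate}]
Fix an incentive compatible and individually rational mechanism for $F$, with interim allocations $x_i(\cdot)$. Each $x_i$ is non-decreasing, and type $v$ pays at most $v\,x_i(v)-\int_0^vx_i(u)\dd u$ in expectation.

Write $x_i(v)=\int_0^1\mathbf 1[x_i(v)>s]\dd s$, and let $\tau_i(s)=\Pr[x_i(v_i)>s]$. The layer $s$ is a threshold rule that sells with probability $\tau_i(s)$, at a price of at most $v_i(\tau_i(s))$ whenever $\tau_i(s)>0$. So the revenue is at most $\sum_i\int_0^1R_i(\tau_i(s))\dd s$.

The revenue curves of $F^H$ are $R_i^H(q)=q\min\{v_i(q),H\}$, and they increase to $R_i$ as $H\to\infty$. Let $\phi_i^H$ be the corresponding ironed virtual values. For each $H$,
\[
\sum_i\int_0^1R_i^H(\tau_i(s))\dd s\le\sum_i\int_0^1\bar R_i^H(\tau_i(s))\dd s
=\sum_i\E\big[\phi_i^H\,x_i(v_i(U_i))\big]\le\OPT(F^H).
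\]
The last step uses Lemma~\ref{lem:myerson} and the feasibility of the allocation. Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
The first claim holds because $\AR(F)\ge\AP(F)$. For the second, we follow \citet{FJ25} in comparing the auction with anonymous pricing. It suffices to show that, for each price $p$, some duplicate makes the auction earn at least as much as posting $p$.

If $q_i(p)=1$ for some $i$, duplicate that agent. Otherwise let $a_i=A_i(p)$, relabel so that $a_1$ is the largest, and duplicate agent $1$. For $x\le p$, quasi-regularity gives $q_i(x)\ge u_i:=a_i/(x+a_i)$. Let $P(x)=\prod_i(1-u_i)$. The probability that at most one of the $n+1$ bids reaches $x$ is at most
\[
P(x)\Big(1+\sum_iu_i\,\frac{1-u_1}{1-u_i}\Big)\le P(x)\Big(1+\sum_iu_i\Big)=\frac{\mathrm d}{\mathrm dx}\big(xP(x)\big).
\]
Integrating the complementary probability over $(0,p)$ shows that the second highest bid has expectation at least $p(1-P(p))$. This is the revenue from posting $p$.
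\end{proof}

\subsection{Lower Bounds}\label{apx:lower}

\paragraph{Anonymous pricing.}
We discretize the reference market. For $\theta=1$ this is the construction of \citet{JLTX20}. Fix $h\in(0,\theta]$. For $\ell=1,\dots,\lceil h^{-2}\rceil$, define $x_\ell$ by $S(x_\ell)=\ell h$ and create a small agent $\Tri(x_\ell,h)$. For each positive entry $r_j^*$, create an agent $\Tri(H,r_j^*)$, where $H>x_1$.

All agents are regular and have monopoly revenue at most $\theta$. For $p>1$, at most $S(p)/h$ small agents have $x_\ell\ge p$. The probability that nobody accepts $p$ is therefore at least
\[
e^{-S(p)/p}\prod_j\Big(1+\frac{r_j^*}p\Big)^{-1}=1-\frac1p.
\]
Prices $p\le1$ earn at most one, so $\AP(F)\le1$.

Let $V_h$ be the largest positive virtual value among the small agents, or zero if there is none. As $H\to\infty$, the probability that some other agent has virtual value $H$ is $(1+o(1))/H$. By Lemma~\ref{lem:myerson}, $\OPT(F)\to1+\E[V_h]$.

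Now let $h\to0$. For fixed $x>1$, the sum $\sum_{\ell:x_\ell\ge x}h/x_\ell$ is a Riemann sum for $\int_0^{S(x)}\mathrm ds/S^{-1}(s)=Q(x)$. Hence
\[
\Pr[V_h<x]=\prod_{\ell:\,x_\ell\ge x}\Big(1+\frac h{x_\ell}\Big)^{-1}\longrightarrow e^{-Q(x)}.
\]
Since $Q(1+)=\infty$, this probability tends to zero for $x\le1$. Fatou's lemma gives $\liminf_{h\to0}(1+\E[V_h])\ge C(\theta)$, which completes the proof of Theorem~\ref{thm:price}.

\paragraph{Anonymous reserves.}
For $k=1$ the following bound is due to \citet{FJ25}. Fix $r>0$ and $n>k$. Let every agent have $q(p)=1$ for $p\le1$ and $q(p)=r/(np+r)$ for $p>1$. Then $A(p)$ is infinite up to $1$ and equals $r/n$ afterwards, so the distribution is quasi-regular. Its revenue curve is $R(q)=\max\{(r/n)(1-q),\,q\}$ for $q>0$.

Offer a price $H$ to the first $n-k$ agents in turn, and then the price $1$ to the last $k$ agents, while supply lasts. Letting $H\to\infty$ shows that $\OPT(F)\ge r(n-k)/n+k$.

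By the argument for \eqref{eq:symmetric}, any reserve $p$ earns
\[
n\,\E\big[R(\min\{T,q(p)\})\big]\le\E[\max\{r,nT\}]=r+k-\E[\min\{r,nT\}],
\]
where we used $\E[T]=k/n$. As $n\to\infty$, the variable $nT$ converges in distribution to $G_k$, so the right side tends to $\E[\max\{r,G_k\}]$. Taking the supremum over $r$ shows that the worst case ratio is at least $\rho_k$, which completes the proof of Theorem~\ref{thm:reserve}.

\end{document}
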